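\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\DeclareMathOperator{\pg}{pg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy
\title{There is no $(75,32,10,16)$ strongly regular graph:\\ a proof by a determinant modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Azarija and Marc that no strongly regular graph has parameters $(75,32,10,16)$. The integer eigenvectors of such a graph for the eigenvalue $-8$ would form a lattice of rank $18$. The odd part of its determinant would be a power of $5$, and it would also be congruent to $3$ modulo $4$. The proof needs no computer, no case analysis and no classification theorem. It excludes an infinite family of parameters, whose next member is $(507,240,106,120)$.
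\end{abstract}

\section{Introduction}

A graph on $v$ vertices is {\em strongly regular} with parameters $(v,k,\lambda,\mu)$ if it is $k$-regular, adjacent vertices have $\lambda$ common neighbors, and distinct non-adjacent vertices have $\mu$ common neighbors. We abbreviate the term to SRG. In terms of the adjacency matrix $A$ and the all-ones matrix $J$, the definition reads
\begin{equation}\label{eq:srg}
AJ=kJ\,,\qquad A^2=kI+\lambda A+\mu(J-I-A)\,.
\end{equation}

The basic problem is to decide which parameters occur. The usual tests are integrality of the eigenvalue multiplicities, the Krein conditions and the absolute bound. The parameters $(75,32,10,16)$ pass all of them, and they stayed undecided for a long time. Haemers and Tonchev \cite{HT} bounded the chromatic number of a hypothetical graph, Makhnev \cite{Makhnev} studied its $\mu$-subgraphs, and Behbahani and Lam \cite{BL} restricted its automorphisms.

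Azarija and Marc \cite{AM} proved in 2015 that the graph does not exist. As they explain, this also rules out a nontrivial regular two-graph on $76$ points, a partial geometry $\pg(4,7,2)$ and a $(76,35,18,14)$ SRG. Their proof analyzes the cliques of the graph and then searches through star complements, at a cost of about $150000$ CPU hours.

The graph would give $76$ equiangular lines in $\R^{19}$, so the theorem is also contained in later bounds on the number of such lines. Greaves, Syatriadi and Yatsyna \cite{GSY} obtained the bound $74$ with computer assistance. The exact value $72$ was recently found by Djaljapayan, Liao and Yu \cite{DLY}, using even unimodular lattices of rank $24$, root systems and Golay codes. It was also found by Greaves, Phan and Zhu \cite{GPZ}, who enumerate characteristic polynomials by computer and use \cite{GSY} to exclude $76$ lines.

In this paper we prove the theorem of Azarija and Marc from \eqref{eq:srg} alone, by computing one determinant modulo $4$ in two ways. The only tools are linear algebra and the fact that a finitely generated torsion-free abelian group is free.

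Arithmetic obstructions of this general kind go back to the Bruck--Ryser--Chowla theorem. The closest precedents we know are the following. Bannai, Munemasa and Venkov \cite{BMV} and Nebe and Venkov \cite{NV} exclude certain tight spherical designs through the discriminant groups of associated lattices. Greaves, Phan and Zhu \cite{GPZ} compare the determinant and the signature of an even lattice built from a Seidel matrix. Bagchi \cite{Bagchi} applies the rational invariants of an eigenspace of a SRG to quasi-symmetric designs, and Akiyama \cite{Akiyama} uses lattices to exclude the parameters $(266,45,0,9)$. Our two lemmas are standard facts about lattices, written in matrix form and proved in full. The contribution of this paper is the observation that they already settle the parameters $(75,32,10,16)$, which we have not found in the literature.

Section~\ref{sec:prelim} contains the two lemmas. In Section~\ref{sec:eig} we write down the projection onto an eigenspace of the hypothetical graph, and in Section~\ref{sec:main} we derive the contradiction. We close with an infinite family to which the same proof applies.

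\section{Preliminaries}\label{sec:prelim}

\subsection{Even matrices}

Call a matrix {\em even} if it is symmetric, its entries are integers, and its diagonal entries are even. If $S$ is even and $x$ is an integer vector, then
$$x^tSx=\sum_i s_{ii}x_i^2+2\sum_{i<j}s_{ij}x_ix_j$$
is even. Hence $Q^tSQ$ is an even matrix for every integer matrix $Q$ of compatible size.

Write a nonzero integer as $2^ab$ with $b$ odd, and define $\chi(2^ab)\in\{1,-1\}$ by
$$\chi(2^ab)\equiv b \pmod 4\,.$$
The function $\chi$ is completely multiplicative.

The next lemma is classical. It follows from the $2$-adic Jordan decomposition of a quadratic form \cite[Chapter 15]{CS}, and the proof below is the usual splitting off of $2\times2$ blocks.

\begin{lemma}\label{lem:det}
Let $G$ and $H$ be even matrices of order $n$ such that $GH=NI$, where $N\equiv 2\pmod 4$. Then $n$ is even and $\chi(\det G)=(-1)^{n/2}$.
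\end{lemma}

\begin{proof}
We use induction on $n$. The claim holds for $n=0$, since the empty matrix has determinant $1$. Let $n\geq1$.

We have $HG=NI$ and $\det G\cdot\det H=N^n$. For even $n$ the latter gives $\chi(\det G)=\chi(\det H)$, so we are free to interchange $G$ and $H$. As $4\nmid N$, one of the two matrices has an odd entry, and we may assume that $G$ does. This entry is off the diagonal, so $n\geq2$. After applying one permutation to the rows and columns of both matrices, we can write
$$G=\begin{pmatrix}P&Q\\Q^t&T\end{pmatrix},\qquad
H=\begin{pmatrix}*&Y\\Y^t&H'\end{pmatrix},\qquad
P=\begin{pmatrix}2a&b\\b&2c\end{pmatrix},$$
where $b$ is odd and $T,H'$ have order $n-2$. Then
$$\delta=\det P=4ac-b^2\equiv-1\pmod 4\,.$$
Consider the following multiple of the Schur complement of $P$:
$$G'=\delta\,(T-Q^tP^{-1}Q)=\delta T-Q^t\adj(P)\,Q\,.$$
The matrices $T$ and $\adj(P)=\left(\begin{smallmatrix}2c&-b\\-b&2a\end{smallmatrix}\right)$ are even, and therefore so is $G'$. The matrix $H'$ is even as well.

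From $GH=NI$ we read off $PY+QH'=0$ and $Q^tY+TH'=NI$. Eliminating $Y$ gives
$$G'H'=\delta N I\,,$$
and $\delta N\equiv2\pmod 4$. By induction, $n-2$ is even and $\chi(\det G')=(-1)^{(n-2)/2}$. Finally, $\det G=\delta\det(T-Q^tP^{-1}Q)$, that is,
$$\delta^{n-2}\det G=\delta\det G'\,.$$
Since $n-2$ is even and $\chi(\delta)=-1$, we obtain $\chi(\det G)=-\chi(\det G')=(-1)^{n/2}$.
\end{proof}

\subsection{Projections}

Pairs of matrices as in Lemma~\ref{lem:det} arise from orthogonal projections. We denote the all-ones vector by $\one$.

\begin{lemma}\label{lem:proj}
Let $M$ be an even matrix of order $v$ and rank $n\geq 1$. Suppose that $M\one=0$ and that $M^2=NM$ for a positive integer $N$. Then there are even matrices $G$ and $H$ of order $n$ with $GH=NI$ and $\det G>0$.
\end{lemma}

\begin{proof}
Let $U\subseteq\R^v$ be the column space of $M$, and let $\Lambda=U\cap\Z^v$. The group $\Lambda$ contains the columns of $M$, so it spans $U$. The quotient $\Z^v/\Lambda$ is torsion-free, hence free, so a basis of $\Lambda$ extends to a basis of $\Z^v$. Thus there is a matrix in $\mathrm{GL}_v(\Z)$ whose first $n$ columns form a basis of $\Lambda$, and hence of $U$. Let $B$ consist of these columns, and let $C$ consist of the first $n$ rows of the inverse matrix. Then $B$ and $C$ are integer matrices with $CB=I$. Put
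$$G=B^tB\,,\qquad H=CMC^t\,.$$

The matrix $H$ is even because $M$ is. Since $\one^tM=0$, every column $x$ of $B$ has coordinate sum $0$, and so $x^tx\equiv\sum_ix_i\equiv0\pmod 2$. Hence $G$ is even. It is also positive definite, so $\det G>0$.

The matrix $M/N$ is symmetric and idempotent, so it is the orthogonal projection onto $U$. The same projection is given by $BG^{-1}B^t$. Therefore
$$H=N\,(CB)\,G^{-1}(CB)^t=NG^{-1}\,.\qedhere$$
\end{proof}

\section{An eigenspace of a SRG with parameters $(75,32,10,16)$}\label{sec:eig}

Suppose that $X$ is a SRG with parameters $(75,32,10,16)$ and adjacency matrix $A$. Define
$$M=10I-5A+2J\,.$$
This is $50$ times the projection onto the eigenspace of $A$ for the eigenvalue $-8$. We check the required properties directly.

\begin{prop}\label{prop:M}
The matrix $M$ is even, satisfies $M\one=0$ and $M^2=50M$, and has rank $18$.
\end{prop}

\begin{proof}
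The matrix $M$ is symmetric and integral, and its diagonal entries equal $12$. Each row sums to $10-5\cdot32+2\cdot75=0$, so $M\one=0$ and $MJ=0$. By \eqref{eq:srg} we have $JA=32J$ and $A^2=16I-6A+16J$. Hence
\begin{align*}
M^2=M(10I-5A)&=25(A^2-4A+4I)-300J\\
&=25(20I-10A+16J)-300J=50M\,.
\end{align*}
So $M/50$ is idempotent, and its rank equals its trace, which is $75\cdot12/50=18$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
There is no strongly regular graph with parameters $(75,32,10,16)$.
\end{theorem}

\begin{proof}
Suppose there is one. By Proposition~\ref{prop:M} and Lemma~\ref{lem:proj}, there are even matrices $G$ and $H$ of order $18$ with $GH=50I$ and $\det G>0$. Since $50\equiv2\pmod4$, Lemma~\ref{lem:det} gives
$$\chi(\det G)=(-1)^9=-1\,.$$
On the other hand, $\det G\cdot\det H=50^{18}$, so the positive integer $\det G$ has the form $2^a5^b$. As $5^b\equiv1\pmod4$, we get $\chi(\det G)=1$, a contradiction.
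\end{proof}

\section{Final remarks}

The proof uses only that $18\equiv 2\pmod 4$, and that $50$ is twice a product of primes congruent to $1$ modulo $4$. It therefore extends to an infinite family.

\begin{prop}
Let $m\equiv5\pmod 8$ be a positive integer all of whose prime factors are congruent to $1$ modulo $4$, and let $\mu=(m-1)(3m+1)/4$. Then there is no SRG with parameters $(3m^2,\,2\mu,\,\mu-m-1,\,\mu)$.
\end{prop}

\begin{proof}
Let $A$ be the adjacency matrix of such a graph, and put $r=(m-1)/2$ and $M=m(rI-A)+rJ$. The diagonal entries of $M$ equal $r(m+1)$, so $M$ is even. The valency is $r(3m+1)$, which gives $M\one=0$.

By \eqref{eq:srg}, every eigenvalue of $A$ on $\one^\perp$ is a root of $x^2+(m+1)x-\mu$, and so equals $r$ or $r-2m$. Hence $M^2=2m^2M$, and the rank of $M$ is
$$n=\frac{\tr M}{2m^2}=\frac{3(m^2-1)}4\equiv2\pmod4\,.$$
Take $G$ from Lemma~\ref{lem:proj} with $N=2m^2$. Lemma~\ref{lem:det} gives $\chi(\det G)=-1$. But $\det G$ is a positive divisor of $(2m^2)^n$, so $\chi(\det G)=1$, a contradiction.
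\end{proof}

The case $m=5$ is Theorem~\ref{thm:main}, and $m=13$ gives the parameters $(507,240,106,120)$. The argument does not reach the related parameters $(95,40,12,20)$, which Azarija and Marc excluded in \cite{AM95}. There the nontrivial eigenvalues differ by $12$, which forces $N$ to be divisible by $4$.

\end{document}
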